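\documentclass{article}

\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the Kendall bound for Chatterjee's rank correlation under stochastic monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rockel recently proved that Chatterjee's rank correlation \(\xi\) is at most Kendall's \(\tau\) for every stochastically increasing copula.
We give a short elementary proof of this theorem.
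Given two observations in the wrong order, we draw a third and ask whether it falls below, between, or above them.
Symmetry and stochastic order then give two linear inequalities, whose sum integrates to \(\xi\leq\tau\).
The argument allows atoms in the conditional laws, so it needs no discretization, smoothing, or continuity theorem for \(\xi\).
As a by-product, we show that the ordinal sums of product copulas are the only stochastically increasing copulas with \(\xi=\tau\).
\end{abstract}

\section{Introduction}

Kendall's tau and Chatterjee's rank correlation answer different questions about a pair of random variables.
The former records how consistently the two variables move together.
The latter, due to \cite{chatterjee} and in copula form to \cite{dss}, records how close the second variable is to being a function of the first.
For continuous marginals they are functionals \(\tau(C)\) and \(\xi(C)\) of the copula \(C\); see Section~\ref{sec:prelim}.

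Ansari and Rockel \cite{ar-families} conjectured that \(\xi(C)\leq\tau(C)\) whenever \(C\) is stochastically increasing (SI).
In this class, \(\xi\) was bounded by Spearman's rho in \cite{ar-rho} and by \(\frac34\tau+\frac14\) in \cite{rockel-footrule}.
Fuchs, Limbach, and Sch\"urrer \cite{fls} obtained \(\xi\leq\tau\) for lower semilinear copulas.
The conjecture was settled by the following main theorem of Rockel \cite[Thm.~1.1]{rockel}.

\begin{theorem}[The Kendall bound]
\label{thm:main}
Every stochastically increasing bivariate copula \(C\) satisfies
\[
    \xi(C)\leq\tau(C),
\]
and every stochastically decreasing one satisfies \(\xi(C)\leq-\tau(C)\).
Both bounds are sharp: equality occurs at every value of \(\xi\) in \([0,1]\).
\end{theorem}

The proof in \cite{rockel}, which is the only earlier one we know, integrates a two-sample inequality over pairs of conditional laws.
That inequality is reduced, by a quantile transform and integration by parts, to an extremal problem for monotone functions.
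The extremal problem is solved by discretizing, describing the vertices of a polytope, and passing to the limit.
This covers continuous, strictly increasing conditional distribution functions.
A general SI copula is then smoothed by a Markov product with a Gaussian copula, and the smoothing is removed with a continuity theorem for \(\xi\) from \cite[Cor.~3.6]{af}.

We keep from \cite{rockel} the reduction to pairs of conditional laws, the form of the two-sample inequality, and the examples showing sharpness.
Our contribution is to write the two-sample inequality as the sum of two inequalities about the order of three observations.
Each follows from one exchange of identically distributed variables and one use of stochastic order.
Both hold for arbitrary laws, so they apply to the given copula directly.
The extremal problem, both approximation steps, and the continuity theorem are thereby removed.
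Only regular conditional distributions and Fubini's theorem are needed.

Since no limit is taken, one can also trace the cases of equality.
This gives a converse to the sharpness examples of \cite[Prop.~4.3]{rockel}, which we have not seen stated elsewhere.

\begin{theorem}[Equality in the Kendall bound]
\label{thm:equality}
An SI copula \(C\) satisfies \(\xi(C)=\tau(C)\) if and only if it is an ordinal sum of product copulas.
\end{theorem}

Section~\ref{sec:prelim} expresses both coefficients through pairs of conditional laws.
Section~\ref{sec:three} proves the three-point inequalities, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:equality} proves Theorem~\ref{thm:equality} and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

A bivariate copula \(C\) is the distribution function of a pair \((U,V)\) of uniform random variables on \([0,1]\).
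Let \(H_t\) be a regular conditional law of \(V\) given \(U=t\), and put \(h_v(t):=H_t([0,v])\).
Writing \(\lambda\) for Lebesgue measure, uniformity of \(V\) means that
\begin{equation}
\label{eq:mixture}
    \int_0^1 H_s(A)\de s=\lambda(A)
    \qquad\text{for all Borel sets }A\subseteq[0,1].
\end{equation}
The copula is \emph{stochastically increasing} (SI) if the laws \(H_t\) can be chosen so that \(t\mapsto h_v(t)\) is non-increasing for every \(v\).
It is \emph{stochastically decreasing} (SD) if these maps can be chosen non-decreasing.
We always work with such a choice.
By right-continuity in \(v\), it makes no difference whether the condition is imposed for \(v\in(0,1)\) or for \(v\in[0,1]\).

For \(t,s\in[0,1]\), define the jointly measurable functions
\[
    D(t,s):=(H_t\otimes H_s)\{(x,z):x>z\},
    \qquad
    B(t,s):=\int h_v(t)\bigl(1-h_v(t)\bigr)\,H_s(\mathrm dv).
\]

Let \((U',V')\) be an independent copy of \((U,V)\).
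Kendall's tau is the probability of concordance minus that of discordance \cite[Ch.~5]{nelsen}, so by symmetry
\[
    \tau(C)=2\,\Prob(U>U',\,V>V')-2\,\Prob(U<U',\,V>V').
\]
The two probabilities displayed add up to \(\Prob(V>V')=\frac12\).
Conditioning on \((U,U')\) therefore gives
\begin{equation}
\label{eq:tau}
    \tau(C)=1-4\iint_{t<s}D(t,s)\de t\de s,
    \qquad
    -\tau(C)=1-4\iint_{t>s}D(t,s)\de t\de s.
\end{equation}

Chatterjee's rank correlation is \(\xi(C):=6\int_0^1\int_0^1h_v(t)^2\de t\de v-2\), where \(h_v(t)=\partial_1C(t,v)\) almost everywhere \cite{chatterjee,dss}.
Using first \(\int_0^1h_v(t)\de t=v\) and then \eqref{eq:mixture}, we obtain
\begin{equation}
\label{eq:xi}
    \xi(C)
    =1-6\int_0^1\!\!\int_0^1h_v(t)\bigl(1-h_v(t)\bigr)\de v\de t
    =1-6\int_0^1\!\!\int_0^1B(t,s)\de s\de t.
\end{equation}

\section{Order violations and a third observation}
\label{sec:three}

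If \(X\) is stochastically smaller than \(Z\), the event \(\{Z<X\}\) violates the expected order.
We compare its probability with the probabilities that a draw from one law separates two draws from the other.

\begin{lemma}[Three-point inequalities]
\label{lem:three}
Let \(F\geq G\) be arbitrary distribution functions on \(\R\).
Let \(X,X'\sim F\) and \(Z,Z'\sim G\) be four independent random variables, and put
\[
    p:=\Prob(Z<X),
    \qquad
    a:=\Prob(X'\leq Z<X),
    \qquad
    b:=\Prob(Z<X\leq Z').
\]
Then
\begin{equation}
\label{eq:three}
    p\leq 2a+b
    \qquad\text{and}\qquad
    p\leq a+2b.
\end{equation}
If \(F\) and \(G\) have no common atom, the sum of these inequalities reads
\begin{equation}
\label{eq:two-sample}
    2\,\Prob(Z<X)\leq 3\int F(1-F)\de G+3\int G(1-G)\de F.
\end{equation}
\end{lemma}

\begin{proof}
Split the event \(\{Z<X\}\) according to the position of \(Z'\):
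\begin{equation}
\label{eq:split}
    p=\Prob(Z'\leq Z<X)+\Prob(Z<Z'<X)+b.
\end{equation}
Exchanging \(Z\) and \(Z'\) shows that the middle term is at most the first.
The first term is
\[
    \E\bigl[G(Z)\ind_{\{Z<X\}}\bigr]\leq\E\bigl[F(Z)\ind_{\{Z<X\}}\bigr]=a.
\]
Hence \(p\leq2a+b\).
Now split the same event according to the position of \(X'\):
\[
    p=a+\Prob(Z<X'<X)+\Prob(Z<X\leq X').
\]
Exchanging \(X\) and \(X'\) shows that the middle term is at most the last.
The last term is
\[
    \E\bigl[(1-F(X-))\ind_{\{Z<X\}}\bigr]\leq\E\bigl[(1-G(X-))\ind_{\{Z<X\}}\bigr]=b.
\]
Hence \(p\leq a+2b\).

Finally, conditioning on the middle variable gives \(a=\E[F(Z)(1-F(Z))]\) and \(b=\E[G(X-)(1-G(X-))]\).
If there is no common atom, then \(G(X-)=G(X)\) almost surely, and \eqref{eq:two-sample} follows.
\end{proof}

For continuous \(F,G\) on \([0,1]\) with \(F\) strictly increasing, \eqref{eq:two-sample} is \cite[Thm.~3.1]{rockel}.
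The quantities \(a\) and \(b\) are familiar in two other settings.
Drawing twice from one conditional law is a standard way of representing \(\xi\); see \cite{ac,fuchs}.
Also, the Mann--Whitney statistic of the samples \((X,X')\) and \((Z,Z')\) has variance \(12p(1-p)-4(a+b)\), so \eqref{eq:two-sample} bounds this variance in terms of \(p\).
For continuous, stochastically ordered laws, such variance bounds go back to Birnbaum and Klose \cite{bk}.

\section{From the three-point inequalities to the Kendall bound}
\label{sec:proof}

We first recall the copulas that show sharpness; compare \cite[Prop.~4.3]{rockel}.
Let \((I_j)_j\) be an at most countable, possibly empty, family of disjoint non-empty open intervals in \((0,1)\).
Let \(H_t\) be uniform on \(I_j\) for \(t\in I_j\), and let \(H_t\) be the point mass \(\delta_t\) for all other \(t\).
These laws satisfy \eqref{eq:mixture} and so define a copula, called the \emph{ordinal sum of product copulas} over \((I_j)_j\).
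The intervals need not have total length one.

\begin{proposition}[Sharpness]
\label{prop:sharp}
This copula is SI and satisfies \(\xi(C)=\tau(C)=1-\sum_j\lambda(I_j)^2\).
\end{proposition}

\begin{proof}
Let \(t<s\).
If both points lie in the same \(I_j\), then \(H_t=H_s\) and \(D(t,s)=\frac12\).
Otherwise \(H_t\) is concentrated to the left of \(H_s\), and \(D(t,s)=0\).
Thus \(C\) is SI, and \eqref{eq:tau} gives the value of \(\tau\).
The integral \(\int_0^1h_v(t)(1-h_v(t))\de v\) equals \(\lambda(I_j)/6\) for \(t\in I_j\) and vanishes for all other \(t\), so \eqref{eq:xi} gives the value of \(\xi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(C\) is SI, put \(\varepsilon:=1\) and \(\Delta:=\{(t,s)\in[0,1]^2:t<s\}\).
If \(C\) is SD, put \(\varepsilon:=-1\) and \(\Delta:=\{(t,s)\in[0,1]^2:t>s\}\).
In either case, \(h_v(t)\geq h_v(s)\) for all \(v\) and all \((t,s)\in\Delta\).
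Moreover, \(H_t\) and \(H_s\) have no common atom for almost every \((t,s)\), because
\[
    \int_0^1\!\!\int_0^1(H_t\otimes H_s)\{(x,z):x=z\}\de t\de s=\Prob(V=V')=0.
\]
Hence \eqref{eq:two-sample} gives \(2D(t,s)\leq3B(t,s)+3B(s,t)\) almost everywhere on \(\Delta\).
The triangle \(\Delta\) and its mirror image partition the unit square up to the diagonal, so \eqref{eq:tau} and \eqref{eq:xi} yield
\begin{equation}
\label{eq:gap}
    \varepsilon\tau(C)-\xi(C)
    =2\iint_\Delta\bigl(3B(t,s)+3B(s,t)-2D(t,s)\bigr)\de t\de s
    \geq0.
\end{equation}

For sharpness, Proposition~\ref{prop:sharp} with the single interval \((0,\theta)\), or with no interval if \(\theta=0\), gives an SI copula with \(\xi=\tau=1-\theta^2\) for each \(\theta\in[0,1]\).
Replacing \(H_t\) by \(H_{1-t}\) gives an SD copula, for which \(\xi=-\tau=1-\theta^2\) by \eqref{eq:tau} and \eqref{eq:xi}.
\end{proof}

\section{Equality in the Kendall bound}
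\label{sec:equality}

By \eqref{eq:gap}, equality for a copula forces equality for almost every pair of conditional laws.
We begin with a single pair, working on a quantile scale as in \cite{rockel}.

\begin{lemma}
\label{lem:equality}
In the setting of Lemma~\ref{lem:three}, if \(2p=3(a+b)\), then \(p=0\) or \(F=G\).
\end{lemma}

\begin{proof}
Both inequalities in \eqref{eq:three} must be equalities, so \(a=b=p/3\).
The middle term in \eqref{eq:split} equals \(\Prob(Z'<Z<X)\).
Conditioning on \(Z\) therefore gives
\[
    0=2a+b-p=\E\Bigl[\bigl(2F(Z)-G(Z)-G(Z-)\bigr)\bigl(1-F(Z)\bigr)\Bigr].
\]
Realize \(Z\) as \(G^{-1}(R)\), where \(R\) is uniform on \((0,1)\) and \(G^{-1}(r):=\inf\{y:G(y)\geq r\}\).
Since \(G(Z-)\leq R\leq G(Z)\leq F(Z)\), it follows that \(F(Z)\in\{R,1\}\) almost surely.
The function \(\varphi:=F\circ G^{-1}\) is non-decreasing, so there is \(c\in[0,1]\) with \(\varphi(r)=r\) for almost every \(r<c\) and \(\varphi(r)=1\) for \(r>c\).
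As \(p=\E[1-F(Z)]\) and \(a=\E[F(Z)(1-F(Z))]\), we get
\[
    0=p-3a=\int_0^c(1-r)(1-3r)\de r=c(1-c)^2.
\]
If \(c=0\), then \(p=0\).
If \(c=1\), fix \(y\) with \(G(y)<1\).
For almost every \(r\in(G(y),1)\) we have \(y\leq G^{-1}(r)\) and hence \(F(y)\leq\varphi(r)=r\).
Thus \(F\leq G\), and so \(F=G\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Proposition~\ref{prop:sharp} gives one direction.
Conversely, let \(C\) be SI with \(\xi(C)=\tau(C)\).
By \eqref{eq:gap} and Lemma~\ref{lem:equality},
\begin{equation}
\label{eq:dichotomy}
    D(t,s)=0\quad\text{or}\quad H_t=H_s
    \qquad\text{for almost every }(t,s)\text{ with }t<s.
\end{equation}
Since every \(h_v\) is monotone, the level sets of \(t\mapsto H_t\) are intervals.
Let \((I_j)_j\) be their non-empty interiors in \(\R\), and put \(N:=[0,1]\setminus\bigcup_jI_j\).

Fix \(u\in N\).
Then \(H_t\neq H_s\) whenever \(t<u<s\), so \eqref{eq:dichotomy} shows that \(\{U<u<U',\,V>V'\}\) is a null event.
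It contains the intersection of the independent events \(\{U<u<V\}\) and \(\{V'<u<U'\}\), each of which has probability \(u-C(u,u)\).
Both are therefore null.
Consequently, the closed interval \(J\) with endpoints \(U\) and \(V\) almost surely avoids \(u\).

It follows that, almost surely, \(J\) avoids all rational points of \(N\) and all endpoints of the \(I_j\), since these form a countable subset of \(N\).
On this event, if \(U\neq V\), then \(J\) contains a rational point, which must lie in some \(I_j\), and hence \(J\subseteq I_j\).
So, almost surely, either \(U=V\) or both variables lie in the same \(I_j\).
This gives \(H_t=\delta_t\) for almost every \(t\in N\).
Since \(H_t\) is constant on \(I_j\), it also gives, for \(t\in I_j\) and every Borel set \(A\),
\[
    \lambda(I_j)H_t(A)=\Prob(U\in I_j,\,V\in A)=\Prob(V\in A\cap I_j)=\lambda(A\cap I_j).
\]
Thus \(C\) is the ordinal sum of product copulas over \((I_j)_j\).
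\end{proof}

\end{document}
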